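\documentclass[leqno,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{natbib}
\usepackage[titletoc,title]{appendix}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rt}{\mathsf{r}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Price Competition under Nested Demand and Multiproduct Ownership: An Application to Merger Analysis}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Merger simulations with nested logit demand presume that the pricing game has exactly one equilibrium. We examine this presumption when firms sell in several nests and share those nests with rivals. For any number of nesting levels and any ownership structure, the first-order conditions imply global optimality, and a pure-strategy equilibrium exists. With one level, the equilibrium is unique, best responses converge to it, and a merger without cost savings lowers no price. With two levels, it is unique if no firm can serve more than a quarter of the potential market, but a five-product duopoly can have several equilibria. The proofs adapt the cutoff rule behind foldable assortment menus to flexible prices. We also obtain existence under rigid prices and with a random coefficient on the constant.
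\end{abstract}

\newpage

\section{Introduction}

Counterfactual analysis in industrial organization rests on solving a pricing game. The analyst estimates demand, changes ownership or taxes, and reports prices that solve the firms' first-order conditions. This procedure assumes that a solution exists, that it is an equilibrium, and that there is no other. Nested logit is one of the most common demand systems in such work, often with several levels of nests \citep{goldberg,verboven,bv}. The firms in these applications sell in many nests, and each nest contains several firms. For this configuration, existence has been established with a single level of nests \citep{garrido}. To our knowledge, existence with more levels has remained open, and so has uniqueness even with one.

We study these questions for nested logit demand with a common price coefficient, an arbitrary tree of nests, and arbitrary ownership. Our starting point is the ``foldable menu'' of \citet{liuluo}, who analyze a logit seller that cannot change its prices. Such a seller offers exactly the products whose margins exceed a cutoff, and the cutoff is its own expected profit. When rivals expand, the cutoff falls and the seller expands as well. We carry this reasoning over to flexible prices by giving each firm one cutoff in each nest. Each optimal markup then equals the local cutoff plus a constant.

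On existence, we show that the cutoffs certify global optimality. A single inequality, passed from the products to the root of the tree, proves that any solution to a firm's first-order conditions is its unique best response. It follows that an equilibrium exists at every depth and under every ownership structure. It also follows that any solution to the usual system of pricing equations is an equilibrium, so no second-order condition needs to be checked.

On uniqueness, the answer depends on depth. With one level of nests, the equilibrium is always unique. With two levels, it is unique if no firm has more than a quarter of the potential market in any equilibrium.\footnote{Market shares include the outside option throughout. This condition places no restriction on shares within nests or on the nesting parameters.} Some such condition is necessary: we construct a two-level duopoly with five products that has multiple equilibria on an open set of product qualities. One level is therefore the greatest depth at which uniqueness holds unconditionally.

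We apply these results to horizontal mergers. With one level of nests, a merger without cost savings weakly raises every price, whatever the overlap between the parties' portfolios. Iterating best responses from the pre-merger prices produces an increasing sequence that converges to the post-merger equilibrium.

\section*{Related Literature}

The classical results on price equilibrium concern single-product firms. \citet{caplin} obtain existence from quasi-concavity of profits, and \citet{milgrom} use supermodularity. Multiproduct profits need not be quasi-concave even under logit demand \citep{hanson}. \citet{konovalov} nevertheless prove existence and uniqueness for multiproduct logit, and \citet{nocke} develop an aggregative-games approach for a much larger class of demands with independence of irrelevant alternatives. \citet{aksoy} treat mixed logit demand under bounds on market shares.

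Our paper is closest to work on nested demand. \citet{anderson}, \citet{lihuh}, \citet{gallego}, and \citet{nocke} analyze oligopolies in which ownership is aligned with the nests, for example with each nest belonging to one firm. \citet{garrido} removes this restriction and proves existence with one level of nests, for demands that include nested logit and nested CES. The one-level case of our existence theorem is thus due to him. Our contributions are existence and sufficiency of the first-order conditions at arbitrary depth, the two uniqueness theorems, and the example of multiplicity.

Our method comes from the study of assortments. The optimality of a margin cutoff under logit goes back to \citet{talluri}. \citet{besbes} and \citet{liuluo} use the resulting monotonicity to analyze assortment competition. Nest-specific cutoffs appear in the monopoly problems of \citet{davis} and \citet{lrt}. Here, nests also contain rival products, so a firm's average margin in a nest can lie below its cutoff. Our main inequality is designed to cover that case. The fixed-point form of the pricing equations is the one used by \citet{morrow}, and the index argument for uniqueness follows \citet{kolstad}.

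Section 2 reviews the cutoff rule under rigid prices. Section 3 presents the model and proves existence. Section 4 studies uniqueness, and Section 5 turns to mergers. Section 6 allows for price rigidity and a random coefficient, and Section 7 concludes. Longer proofs are in the appendices.

\section{Background}

Consider a seller that faces logit demand and has fixed margins $m_i$. Let $\Pi(\mathcal{J})$ be its profit from assortment $\mathcal{J}$, and let $s_i$ be the share that a further product $i$ would obtain if added. \citet{liuluo} build on the identity
\[
\Pi(\mathcal{J}\cup\{i\})-\Pi(\mathcal{J})=s_i\,[\,m_i-\Pi(\mathcal{J})\,].
\]
Current profit is thus the opportunity cost of attracting a consumer to product $i$. This has two consequences. The optimal menu is determined by one number, and rivals affect the menu only by moving that number.

With nests, the opportunity cost depends on where the product is located. A price cut draws consumers disproportionately from the product's own nest, where the firm may earn much more or much less than it does overall. The firm then needs a separate cutoff for each nest. We show that these cutoffs still determine its optimal choice. With one level of nests, they also continue to move in the same direction as rivals' prices.

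\section{Theoretical Model}

\subsection{The Nested Logit Pricing Model}

A finite set $J$ of products is partitioned among firms, with firm $f$ owning $J_f$. Product $j$ has a constant marginal cost and a mean utility that is linear in its price, with a coefficient common to all products. We choose monetary units so that this coefficient is $-1$. Mean utility is then $I_j=a_j-m_j$, where $m_j$ is price minus cost and $a_j$ is quality net of cost. The outside option has utility $I_0=0$. Firms simultaneously choose real-valued markups.

The alternatives in $J\cup\{0\}$ are the leaves of a finite rooted tree, whose other nodes are \emph{nests}. The outside option is a child of the root $\rt$. We write $\hat c$ for the parent of node $c$, $j\in n$ if leaf $j$ lies below nest $n$, and $n'\succeq n$ if $n'$ equals $n$ or lies above it. The tree has $d$ \emph{levels} if the largest number of non-root nests above a product is $d$.

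Each nest has a scale $\sigma_n$, with $\sigma_\rt=1$ and $0<\sigma_n\le\sigma_{\hat n}$ otherwise, as in \citet{mcfadden}.\footnote{With one level, the nesting parameter of \citet{berry} is $1-\sigma_n$.} Inclusive values and conditional shares are
\begin{equation}\label{eq:demand}
I_n=\sigma_n\log\sum_{c:\,\hat c=n}e^{I_c/\sigma_n},\qquad s_{c|n}=e^{(I_c-I_n)/\sigma_n}\quad(\hat c=n).
\end{equation}
For $j\in n$, the share $s_{j|n}$ is the product of the conditional shares on the path from $n$ to $j$, and $s_j=s_{j|\rt}$. Firm $f$ has share $Q_{f|n}=\sum_{j\in J_f,\,j\in n}s_{j|n}$ in nest $n$, market share $Q_f=Q_{f|\rt}$, and profit $\Pi_f=\sum_{j\in J_f}m_js_j$.

Define $\gamma_n=\sigma_n/\sigma_{\hat n}$ for $n\neq\rt$, $\gamma_\rt=0$, and $w_n=(1-\gamma_n)/\sigma_n\geq0$. A telescoping sum gives $\sum_{n'\succeq n}w_{n'}=1/\sigma_n$. We use three standard consequences of \eqref{eq:demand}.
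\begin{itemize}
\item[(D1)] $\partial I_n/\partial I_j=s_{j|n}$ for $j\in n$.
\item[(D2)] The share $s_{j|n}$ is unchanged by a common shift in the utilities of all leaves below $n$. It is non-increasing in $I_i$ for $i\ne j$, because
$\log s_{j|n}=I_j/\sigma_{\hat j}-\sum_{n'}w_{n'}I_{n'}-I_n/\sigma_n$,
where $n'$ ranges over the nests strictly between $j$ and $n$.
\item[(D3)] Every strictly positive share vector is generated by exactly one utility vector, given by $I_\rt=-\log s_0$ and $I_c=I_{\hat c}+\sigma_{\hat c}\log s_{c|\hat c}$.
\end{itemize}

\subsection{A Cutoff Property}

Fix a firm $f$. We omit its subscript from the objects below unless several firms are involved. Let $R_j=m_j$ for $j\in J_f$ and $R_j=0$ for every other leaf. The firm's average margin in nest $n$ is $R_n=\sum_{\hat c=n}s_{c|n}R_c$, so that $R_\rt=\Pi_f$. Its \emph{cutoffs} are
\begin{equation}\label{eq:cutoff}
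z_\rt=\Pi_f,\qquad z_n=\gamma_nz_{\hat n}+(1-\gamma_n)R_n .
\end{equation}
Equivalently, $z_n=\sigma_n\sum_{n'\succeq n}w_{n'}R_{n'}$. Thus $z_n$ is a weighted average of the firm's average margins in $n$ and the nests above it, with weight $\sigma_n$ on total profit. Under plain logit, it is the cutoff of Section 2.

To measure how a node's margin compares with the cutoff above it, let
\[
\eps_c=1-\frac{R_c-z_{\hat c}}{\sigma_{\hat c}}\quad(c\neq\rt),\qquad \eps_\rt=1.
\]
Equation \eqref{eq:cutoff} implies that every nest satisfies
\begin{equation}\label{eq:eps}
\eps_n=1-\frac{R_n-z_n}{\sigma_n}=\sum_{\hat c=n}s_{c|n}\eps_c=\sum_{i\in n}s_{i|n}\eps_i .
\end{equation}

\begin{lemma}\label{lem:grad}
For every nest $n$ and product $i\in n$,
\[
\frac{\partial R_n}{\partial m_i}=s_{i|n}\big(\mathbf 1\{i\in J_f\}+\eps_i-\eps_n\big).
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:grad}.
\end{proof}

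In particular, $\partial\Pi_f/\partial m_j=s_j\eps_j$ for $j\in J_f$. The firm's first-order conditions therefore state that each markup equals the local cutoff plus the scale of the nest:
\begin{equation}\label{eq:foc}
m_j=\zeta_j(m):=\sigma_{\hat j}+z_{f\hat j}(m),\qquad j\in J_f .
\end{equation}
We say that firm $f$ is \emph{stationary} at $m$ if \eqref{eq:foc} holds. At a stationary point, sibling products of the firm carry the same markup.

Given the shares, \eqref{eq:foc} has an explicit solution. Set $\phi_j=\mathbf 1\{j\in J_f\}$ at the leaves, and define
\begin{equation}\label{eq:Y}
\rho_n=\sum_{\hat c=n}s_{c|n}\phi_c,\qquad
\phi_n=\frac{\gamma_n\rho_n}{1-(1-\gamma_n)\rho_n},\qquad
Y_n=\prod_{n'\succeq n}\frac{1}{1-(1-\gamma_{n'})\rho_{n'}} .
\end{equation}

\begin{lemma}\label{lem:markup}
We have $0\le\rho_n\le Q_{f|n}$. Firm $f$ is stationary if and only if $m_j=\sigma_{\hat j}Y_{\hat j}$ for all $j\in J_f$. In that case:
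\begin{itemize}
\item[(i)] $z_n=\sigma_n(Y_n-1)$ for every nest, and $0<m_j\le 1+\Pi_f=Y_\rt\le 1/(1-Q_f)$ for $j\in J_f$;
\item[(ii)] $\eps_j=0$ for $j\in J_f$, $\eps_i=Y_{\hat i}$ for every other leaf, and $\eps_c\ge0$ for every node.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix \ref{app:markup}.
\end{proof}

\subsection{Existence}

The next lemma is our main tool. It shows that the cutoffs at a stationary point rule out every deviation, however large.

\begin{lemma}\label{lem:global}
If firm $f$ is stationary at $m^*$, then its markups at $m^*$ are its unique best response to its rivals' markups at $m^*$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:global}.
\end{proof}

Let $K$ be the reciprocal of the outside share when all markups are zero.

\begin{theo}\label{th:exist}
For every tree and every ownership structure, $m$ is a Nash equilibrium if and only if $m=\zeta(m)$. An equilibrium exists, and all equilibria lie in $(0,K]^J$. Against any nonnegative rival markups, firm $f$ has a unique best response, which lies in $(0,K]^{J_f}$.
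\end{theo}

\begin{proof}
Profits are smooth, so the first-order conditions are necessary. Lemma \ref{lem:global} shows that they are sufficient.

If $m\ge0$, then $s_0\ge1/K$ by (D2), and hence $Q_f\le1-1/K$. Take $m\in[0,2K]^J$ and write $\sigma=\sigma_{\hat j}$. The cutoff $z_{f\hat j}$ places weight $\sigma$ on $\Pi_f\le2K(1-1/K)$ and weight $1-\sigma$ on average margins in $[0,2K]$. Therefore
\begin{equation}\label{eq:box}
\sigma\le\zeta_j(m)\le\sigma+\sigma(2K-2)+(1-\sigma)2K=2K-\sigma .
\end{equation}
The continuous map $\zeta$ sends $[0,2K]^J$ into its interior, so Brouwer's theorem yields a fixed point. Applying the same argument to firm $f$'s coordinates alone gives a stationary point against any nonnegative rival markups. Finally, Lemma \ref{lem:markup} shows that stationary markups are positive. When all markups are nonnegative, it also bounds them by $1/(1-Q_f)\le K$.
\end{proof}

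\section{Uniqueness}

\subsection{One Level of Nests}

Call a portfolio $J_f$ \emph{simple} if any two of its products that lie in a common non-root nest are siblings. With one level of nests, every portfolio is simple. At any depth, the portfolio of a single-product firm is simple.

In a foldable menu, rivals matter through the firm's profit. For a simple portfolio, the corresponding fact is that a fall of at most $\Delta$ in rivals' prices lowers optimal profit by less than $\Delta$. This limits how far the firm's own markups can fall.

\begin{lemma}\label{lem:compare}
Let $J_f\subseteq J_F$ be simple portfolios, and let $m,m'\ge0$. Suppose that an owner of $J_f$ is stationary at $m$ and an owner of $J_F$ is stationary at $m'$. If $\Delta>0$ and $m_i-m_i'\le\Delta$ for all $i\in J$, then $m_j-m_j'<\Delta$ for all $j\in J_f$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:compare}.
\end{proof}

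For $m\geq0$, let $T(m)$ collect the firms' best responses to $m$.

\begin{theo}\label{th:one}
Suppose that every portfolio is simple, as is the case with one level of nests. Then the equilibrium is unique, $T$ is non-decreasing, and the iterates of $T$ converge to the equilibrium from every nonnegative starting point.
\end{theo}

\begin{proof}
Let $m$ and $m'$ be equilibria. If $\Delta=\max_j(m_j-m_j')$ were positive, Lemma \ref{lem:compare} would fail for the owner of a maximizing product, with $F=f$. Hence $m\le m'$, and by symmetry $m=m'$.

Next, let $0\le m\le m'$. Apply Lemma \ref{lem:compare} to the profiles $(T_f(m),m_{-f})$ and $(T_f(m'),m'_{-f})$. If their largest difference were positive, it would be attained in $J_f$, which the lemma excludes. Thus $T(m)\le T(m')$.

Since $T$ takes values in $(0,K]^J$, the iterates from $0$ increase and those from $(K,\dots,K)$ decrease. In each sequence, every firm's new markups are stationary against its rivals' previous markups. By continuity, both limits satisfy $m=\zeta(m)$, so both equal the equilibrium. After one step, any other starting point lies in $[0,K]^J$, and its further iterates lie between these two sequences.
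\end{proof}

\subsection{Two Levels of Nests}

With two levels, we call the upper nests \emph{groups} and the lower nests \emph{subgroups}. A firm may now sell in several subgroups of one group, in which case its portfolio is not simple. We instead determine the index of each equilibrium.

\begin{lemma}\label{lem:index}
Suppose that the tree has at most two levels. At any equilibrium with $Q_f\le1/4$ for all $f$, we have $\det(\mathrm{Id}-D\zeta)>0$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:index}.
\end{proof}

\begin{theo}\label{th:two}
Suppose that the tree has at most two levels and that no firm's market share exceeds $1/4$ in any equilibrium. Then the equilibrium is unique. The share condition holds, in particular, if each firm would have a share of at most $1/4$ when pricing at cost with all rival products removed.
\end{theo}

\begin{proof}
By \eqref{eq:box}, the smooth map $\zeta$ sends $[0,2K]^J$ into its interior. The map $m\mapsto m-\zeta(m)$ therefore has Brouwer degree one on this box. Its zeros are exactly the equilibria, and by Lemma \ref{lem:index} each has index $+1$. Hence there is exactly one.

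For the last statement, (D2) shows that $Q_f$ rises with rival markups. It falls with the firm's own markups, because these raise the share of every leaf outside $J_f$. As equilibrium markups are positive, the stated share is an upper bound on $Q_f$.
\end{proof}

The share condition cannot be dropped.

\begin{theo}\label{th:multi}
There is a two-level nested logit model with two firms and five products that has at least two equilibria for all $a$ in a nonempty open subset of $\mathbb R^5$.
\end{theo}
\begin{proof}
See Appendix \ref{app:multi}.
\end{proof}

In the example, firm 1 earns a large profit from a product outside the group. Within the group, it leads one subgroup and is a small challenger in the other. If it competes harder as the challenger, its rival cuts price and draws consumers away from the subgroup that firm 1 leads. This lowers firm 1's average margin in the group, and hence its cutoff, which justifies the harder competition. Both a soft and an aggressive stance can therefore be self-fulfilling. Our construction makes firm 1's market share close to one, so it leaves room to improve the constant in Theorem \ref{th:two}.

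\section{Application to Mergers}

A merger replaces several portfolios by their union and leaves costs and demand unchanged. \citet{deneckere} showed, for symmetric differentiated-product markets, that mergers raise prices and benefit all firms. Lemma \ref{lem:compare} gives the same conclusion for nested logit with any pattern of ownership.

\begin{theo}\label{th:merger}
With one level of nests, let $m$ and $m'$ be the equilibria before and after a merger. Then $m'\ge m$. Consumer surplus $I_\rt$ weakly falls, while the merging parties' joint profit and every outsider's profit weakly rise. Starting from $m$, the post-merger best-response iterates increase to $m'$.
\end{theo}

\begin{proof}
Suppose that $\Delta=\max_j(m_j-m'_j)>0$. Let $f$ and $F$ be the owners of a maximizing product before and after the merger. Lemma \ref{lem:compare} gives a contradiction, so $m'\ge m$, and $I_\rt$ falls by (D1). Each post-merger firm could keep its pre-merger markups. By (D2), it would then sell at least as much of each product as before, which proves the claim about profits.

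Let $T$ be the post-merger best-response map. For each post-merger firm $F$, apply Lemma \ref{lem:compare} to $m$ and $(T_F(m),m_{-F})$, taking $f$ to be each of its constituent firms in turn. This gives $T(m)\ge m$, and Theorem \ref{th:one} completes the proof.
\end{proof}

For simulations with deeper trees, Theorem \ref{th:exist} guarantees that the post-merger pricing equations have a solution and that every solution is an equilibrium. With two levels, Theorem \ref{th:two} gives a condition on the estimated primitives under which the prediction is unambiguous.

\section{Extensions}

We now relax two features of the model. We first restrict the firms' prices and let them choose assortments. We then allow consumers to differ in their taste for the inside goods.

\subsection{Cutoffs with Price Rigidity}

Consider one level of nests, indexed by $k$, with each product in one nest. Firm $f$'s action in nest $k$ matters only through the pair
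\[
A_{fk}=\sum_je^{I_j/\sigma_k},\qquad N_{fk}=\sum_jm_je^{I_j/\sigma_k},
\]
where the sums run over the products that it offers there. With $X_k=\sum_fA_{fk}$, its profit is
\[
\Pi_f=\frac{\sum_kN_{fk}X_k^{\sigma_k-1}}{1+\sum_kX_k^{\sigma_k}},
\]
where a term with $N_{fk}=0$ is read as zero. Let the firm choose each pair from a nonempty compact set $C_{fk}\subseteq\{(A,N):A\geq0,\ 0\le N\le MA\}$, for some constant $M$. This covers assortment choice at rigid prices, price caps and grids, shelf limits within nests, and product-specific price coefficients. The case of a single nest with $\sigma_k=1$ contains the exclusive-product assortment games of \citet{besbes} and \citet{liuluo}.

\begin{theo}
This game has a pure-strategy equilibrium that every firm weakly prefers to all other pure-strategy equilibria.
\end{theo}

\begin{proof}
Fix a firm, and let $B_k$ be its rivals' total attraction in nest $k$. Profit is continuous and non-increasing in $B$, so its maximum $z(B)\geq0$ is attained and is non-increasing in $B$. For every action,
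\[
\sum_k\big[N_kX_k^{\sigma_k-1}-zX_k^{\sigma_k}\big]\le z,\qquad z=z(B),
\]
with equality exactly at the optimal actions. An action is thus optimal if and only if it maximizes each bracket separately.

Fix a nest and drop its index. If $A_2>A_1$, then $(A_2,N_2)$ gives a strictly larger bracket than $(A_1,N_1)$ if and only if
\[
N_2>N_1\Big(\frac{A_2+B}{A_1+B}\Big)^{1-\sigma}+z\sigma\int_{A_1}^{A_2}\Big(\frac{A_2+B}{x+B}\Big)^{1-\sigma}dx,
\]
where the first term is zero if $N_1=0$. The right side is non-increasing in $B$ and non-decreasing in $z$. The inequality therefore persists when rivals' attractions increase. It follows that the smallest optimal attraction, $\underline T_{fk}(A)$, is non-decreasing in the profile $A$ of attractions.

The feasible profiles form a product of compact subsets of $\mathbb R$, which is a complete lattice. By \citet{tarski}, $\underline T$ has a least fixed point $\underline A$, which lies below every $A$ with $\underline T(A)\le A$. Together with the corresponding optimal values of $N$, the profile $\underline A$ is an equilibrium. Every equilibrium satisfies $\underline T(A)\le A$, and hence $A\ge\underline A$. Since $z$ is non-increasing, each firm's profit is highest at $\underline A$.
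\end{proof}

\subsection{Cutoffs with a Random Coefficient}

Return to flexible prices and an arbitrary tree. Add a consumer-specific term $\nu$ to the utility of every product, where $\nu$ has a log-concave density, such as the normal.

\begin{theo}
With this random coefficient on the constant, a pure-strategy equilibrium exists for every tree and every ownership structure.
\end{theo}

\begin{proof}
Place all children of the root other than the outside option in a nest $\top$ with $\sigma_\top=1$. This leaves demand unchanged. Shares within $\top$ do not depend on $\nu$, so $\Pi_f=P(I_\top)R_\top$, where $P(I)=E[e^{I+\nu}/(1+e^{I+\nu})]$. Convolutions of log-concave functions are log-concave \citep{prekopa}. Hence $\lambda=P'/P$, which lies in $(0,1)$, is non-increasing.

Set $z_\top=(1-\lambda)R_\top$ and $\eps_\top=1-\lambda R_\top$, and define the lower cutoffs by \eqref{eq:cutoff}. Then \eqref{eq:eps} continues to hold within $\top$. Let $1/K$ be the value of $\lambda$ at $m=0$. For $m\in[0,2K]^J$ we have $0\le z_\top\le2K-2$, so \eqref{eq:box} holds and $\zeta$ has a fixed point $m^*\geq0$. At $m^*$, $\eps_j=0$ for the firm's own products, and $\eps_i\ge1$ for all others.

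The induction in Appendix \ref{app:global} uses only these properties and \eqref{eq:cutoff}--\eqref{eq:eps}. Applied at $\top$ to any deviation, with $U=I_\top-I_\top^*$ and with $z_\top,\eps_\top,\lambda$ evaluated at $m^*$, it gives
\[
R_\top\le z_\top+1-U-\eps_\top e^{-U}\le z_\top+(1-\eps_\top)(1-U)=R_\top^*(1-\lambda U).
\]
Log-concavity gives $P(I_\top)\le P(I_\top^*)e^{\lambda U}$. Any deviation with positive profit therefore earns at most $\Pi_f^*(1-\lambda U)e^{\lambda U}\le\Pi_f^*$.
\end{proof}

\section{Conclusion}

The cutoff rule that governs assortments under rigid prices also organizes price competition under nested logit demand. With one cutoff per firm and nest, we show that the first-order conditions are sufficient and that an equilibrium exists, at any depth and under any ownership. The equilibrium is unique with one level of nests. With two levels, it is unique when firms' market shares are bounded by one quarter, but not in general.

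Three questions remain open. We have not found the largest share bound that guarantees uniqueness with two levels. With three or more levels, our uniqueness result covers only simple portfolios. Finally, our results do not cover random coefficients on price or on product characteristics.

\newpage
\begin{appendices}

\section{Proof of Lemmas}

\subsection{Lemma 1}\label{app:grad}

\begin{proof}
The formula holds trivially with the leaf $i$ in place of $n$, reading $s_{i|i}=1$. Suppose that it holds for the child $c$ of $n$ that contains $i$. By \eqref{eq:demand} and (D1), each child $c'$ of $n$ satisfies
\[
\frac{\partial s_{c'|n}}{\partial m_i}=-\frac{s_{c'|n}}{\sigma_n}\big(\mathbf 1\{c'=c\}\,s_{i|c}-s_{i|n}\big).
\]
Therefore
\[
\frac{\partial R_n}{\partial m_i}=s_{c|n}\frac{\partial R_c}{\partial m_i}-s_{i|n}\frac{R_c-R_n}{\sigma_n}.
\]
By \eqref{eq:eps}, $(R_c-R_n)/\sigma_n=\eps_n-\eps_c$. Substituting this and the formula for $c$ gives the formula for $n$.
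\end{proof}

\subsection{Lemma 2}\label{app:markup}

\begin{proof}
For $n\ne\rt$ and $\rho_n\in[0,1]$, we have $1-(1-\gamma_n)\rho_n\ge\gamma_n>0$, so $0\le\phi_n\le\rho_n$. Induction from the leaves gives $\rho_n\le Q_{f|n}$. In particular, $\rho_\rt\le Q_f<1$, and \eqref{eq:Y} is well defined.

Hold the shares fixed. Then \eqref{eq:foc} is a linear system $m_f=b+Wm_f$ in the firm's own markups. The matrix $W$ is nonnegative, and its $j$th row sum is at most $\sigma_{\hat j}Q_f+1-\sigma_{\hat j}<1$. The system thus has exactly one solution, and it suffices to verify that $m_j=\sigma_{\hat j}Y_{\hat j}$ solves it.

For these markups, we claim that $R_c=\sigma_{\hat c}Y_{\hat c}\phi_c$ for every $c\ne\rt$. This holds at the leaves. If it holds for the children of $n$, then $R_n=\sigma_nY_n\rho_n$. For $n\neq\rt$, this equals $\sigma_{\hat n}Y_{\hat n}\phi_n$ by \eqref{eq:Y}, which proves the claim. With the convention $Y_{\hat\rt}=1$, we obtain
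\[
Y_n-Y_{\hat n}=(1-\gamma_n)\rho_nY_n=w_nR_n .
\]
Summing along the path to the root gives $Y_n=1+z_n/\sigma_n$. Hence $m_j=\sigma_{\hat j}+z_{\hat j}$, as required.

For $n\neq\rt$, the inequality $1-(1-\gamma_n)\rho_n\ge\gamma_n$ gives $\sigma_nY_n\le\sigma_{\hat n}Y_{\hat n}$. Thus $m_j\le Y_\rt=1/(1-\rho_\rt)\le1/(1-Q_f)$, which completes (i). The values of $\eps$ at the leaves follow from its definition and (i). Nonnegativity at the nests follows from \eqref{eq:eps}.
\end{proof}

\subsection{Lemma 3}\label{app:global}

\begin{proof}
Let $m$ differ from $m^*$ only in firm $f$'s markups. Evaluate $z$, $\eps$, and all starred quantities at $m^*$, and evaluate $R$ and $I$ at $m$. Define
\[
u_c=\frac{I_c-I_c^*}{\sigma_{\hat c}}\quad(c\ne\rt),\qquad U_n=\frac{I_n-I_n^*}{\sigma_n}\quad(n\text{ a nest}),
\]
so that $u_n=\gamma_nU_n$ for a non-root nest. We prove, from the leaves upward, that
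\begin{align}
\frac{R_c-z_{\hat c}}{\sigma_{\hat c}}&\le1-u_c-\eps_ce^{-u_c}&&\text{for every node }c\ne\rt,\label{eq:A}\\
\frac{R_n-z_n}{\sigma_n}&\le1-U_n-\eps_ne^{-U_n}&&\text{for every nest }n.\label{eq:B}
\end{align}

First, \eqref{eq:A} holds with equality at each leaf. For $j\in J_f$, we have $\eps_j=0$ and $m_j=m_j^*-\sigma_{\hat j}u_j$, where $m_j^*=\sigma_{\hat j}+z_{\hat j}$. For any other leaf $i$, we have $u_i=0$ and $R_i=R_i^*=0$, so the equality is the definition of $\eps_i$.

Second, suppose that \eqref{eq:A} holds for the children of $n$. By \eqref{eq:demand},
\[
e^{U_n}=\sum_{\hat c=n}s^*_{c|n}e^{u_c},\qquad s_{c|n}=s^*_{c|n}e^{u_c-U_n}.
\]
The function $\psi(x)=x(1-\log x)$ is strictly concave. Using Jensen's inequality and \eqref{eq:eps},
\[
e^{U_n}\frac{R_n-z_n}{\sigma_n}
=\sum_{\hat c=n}s^*_{c|n}e^{u_c}\frac{R_c-z_n}{\sigma_n}
\le\sum_{\hat c=n}s^*_{c|n}\big[\psi(e^{u_c})-\eps_c\big]
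\le\psi(e^{U_n})-\eps_n .
\]
Dividing by $e^{U_n}$ gives \eqref{eq:B}.

Third, suppose that \eqref{eq:B} holds for $n\ne\rt$. By \eqref{eq:cutoff}, $z_n-z_{\hat n}=(1-\gamma_n)\sigma_{\hat n}(1-\eps_n)$. Hence
\begin{align*}
\frac{R_n-z_{\hat n}}{\sigma_{\hat n}}
&=\gamma_n\frac{R_n-z_n}{\sigma_n}+(1-\gamma_n)(1-\eps_n)\\
&\le1-u_n-\eps_n\big[\gamma_ne^{-U_n}+1-\gamma_n\big]
\le1-u_n-\eps_ne^{-u_n}.
\end{align*}
The last step uses convexity of the exponential and $\eps_n\ge0$, from Lemma \ref{lem:markup}. This is \eqref{eq:A} for $n$, and the induction is complete.

At the root, $z_\rt=\Pi_f(m^*)$ and $\eps_\rt=1$, so \eqref{eq:B} reads
\[
\Pi_f(m)-\Pi_f(m^*)\le1-U_\rt-e^{-U_\rt}\le0 .
\]
If the two profits are equal, then $U_\rt=0$ and \eqref{eq:B} is an equality at the root. Whenever $U_n=0$ and \eqref{eq:B} is an equality at $n$, strict concavity of $\psi$ forces $u_c=0$ for every child $c$, with equality in \eqref{eq:A}. For a child that is a nest, this in turn gives $U_c=0$ and equality in \eqref{eq:B}. Descending the tree, we obtain $u_j=0$ at every leaf. Thus $m=m^*$.
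\end{proof}

\subsection{Lemma 4}\label{app:compare}

\begin{proof}
Suppose that $m_j-m_j'=\Delta$ for some $j\in J_f$. Primes denote values at $m'$.

Let $n\neq\rt$ be a nest containing $j$. Since $J_f$ is simple, all its products in $n$ are siblings of $j$ and have markup $m_j$. Thus $R_{fn}=m_jQ_{f|n}$. Dividing \eqref{eq:foc} by $\sigma_{\hat j}$ and using $1/\sigma_{\hat j}=1+\sum_{n\ni j,\,n\ne\rt}w_n$, we obtain
\[
m_jH=1+\Pi_f,\qquad H=1+\sum_{n\ni j,\;n\ne\rt}w_n(1-Q_{f|n})\ge1 .
\]
In the same way, $m_j'H'=1+\Pi_F'$, where $H'$ is defined using the shares $Q'_{F|n}$.

The products of $J_f$ in $n$ also have a common markup at $m'$, because they are siblings in $J_F$. Their markups therefore all fall by exactly $\Delta$, while no other markup falls by more. By (D2), $Q'_{F|n}\ge Q'_{f|n}\ge Q_{f|n}$, so $H'\le H$. Consequently,
\begin{equation}\label{eq:fall}
1+\Pi_F'=m_j'H'\le(m_j-\Delta)H\le1+\Pi_f-\Delta .
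\end{equation}

Now let firm $F$ deviate from $m'$ by charging $\max\{m_i-\Delta,0\}$ on each $i\in J_f$, keeping its other markups. Call the resulting profile $m''$. It satisfies $m''\ge m-\Delta\mathbf 1$, with equality at each $i\in J_f$ for which $m_i\ge\Delta$. For such a product, (D2) gives
\[
s_i(m'')\ge s_i(m-\Delta\mathbf 1)\ge s_i(m),
\]
since a uniform price cut is equivalent to a fall in the outside utility. All markups in $m''$ are nonnegative. By Lemma \ref{lem:global},
\[
\Pi_F'\ge\Pi_F(m'')\ge\sum_{i\in J_f}\max\{m_i-\Delta,0\}\,s_i(m)\ge\Pi_f-\Delta Q_f>\Pi_f-\Delta .
\]
This contradicts \eqref{eq:fall}.
\end{proof}

\subsection{Lemma 5}\label{app:index}

\begin{proof}
Inserting a nest with the same scale as its parent changes neither demand nor $\zeta$. We may therefore assume that every product lies in a subgroup $k$ within a group $G$. A dot denotes the derivative, at the equilibrium, in a direction $v\in\mathbb R^J$.

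\medskip\noindent\emph{Step 1: Average margins in groups.} Let $n$ be the root or a group. Lemmas \ref{lem:grad} and \ref{lem:markup} give
\begin{equation}\label{eq:dR}
\dot R_{fn}=(1-\eps_{fn})\sum_{i\in n,\,i\in J_f}s_{i|n}v_i+\sum_{i\in n,\,i\in J\setminus J_f}s_{i|n}(\eps_{fi}-\eps_{fn})v_i .
\end{equation}
We have $\eps_{f\rt}=1$ and $0\le\eps_{fG}\le1+\Pi_f=Y_{f\rt}\le4/3$. Every leaf outside $J_f$ has $\eps_{fi}=Y_{f\hat i}\ge Y_{f\rt}$. The coefficients in the second sum are thus nonnegative. By \eqref{eq:eps}, they add up to at most $\eps_{fn}Q_{f|n}$. If $\|v\|_\infty\le1$, it follows that
\begin{equation}\label{eq:bounds}
|\dot\Pi_f|\le Q_f\le\tfrac14,\qquad
|\dot R_{fG}|\le\big(\eps_{fG}+|1-\eps_{fG}|\big)Q_{f|G}\le\tfrac53Q_{f|G}.
\end{equation}

\medskip\noindent\emph{Step 2: Markups in subgroups.} Suppose that $v=D\zeta\,v$. For each firm $f$ that sells in group $G$, let $d_{fG}=\dot z_{fG}$.

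Fix a subgroup $k$ of $G$, and write $\gamma=\gamma_k$, $g=1-\gamma$, and $x_f=Q_{f|k}$. All products of firm $f$ in $k$ have the same coordinate $v_f=\dot z_{fk}$. Let $\bar v=\sum_fx_fv_f$. Since $\eps_{fk}=(1-x_f)Y_{fk}$, Lemma \ref{lem:grad} gives
\[
\dot R_{fk}=x_fv_f+x_fY_{fk}(\bar v-v_f).
\]
Substitute this into $v_f=\gamma d_{fG}+g\dot R_{fk}$, and use $Y_{fk}=Y_{fG}/(1-gx_f)$. We obtain
\[
v_f=\frac{\kappa_fd_{fG}+\beta_f\bar v}{1+\beta_f},\qquad
\kappa_f=\frac{\gamma}{1-gx_f}\le1,\qquad
\beta_f=\frac{gx_fY_{fG}}{(1-gx_f)^2}.
\]
Averaging with weights $x_f$ gives $\bar v=\sum_f\omega_f\kappa_fd_{fG}$, where the $\omega_f$ are proportional to $x_f/(1+\beta_f)$ and sum to one. Each $v_f$ is therefore a nonnegative combination of the numbers $d_{\cdot\,G}$, with total weight at most one.

We also need to bound the weight of $d_{fG}$ in $v_h$ for a rival $h\ne f$. This weight is at most $\kappa_f\beta_h/(1+\beta_h)$. Suppose that $Y_{hG}\le4$, and let $u=g(1-x_f)$. Then $gx_h\le u<1$ and $\gamma+u\le1$, so
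\[
\kappa_f=\frac{\gamma}{\gamma+u}\le1-u,\qquad\beta_h\le\frac{4u}{(1-u)^2}.
\]
The weight is thus at most
\begin{equation}\label{eq:half}
\frac{4u(1-u)}{(1+u)^2}\le\frac12,
\end{equation}
where the inequality is equivalent to $(1-3u)^2\ge0$.

\medskip\noindent\emph{Step 3: Nonsingularity.} Suppose that $v\ne0$. By Step 2, some $d_{fG}$ is nonzero. Rescale $v$ so that the largest absolute value of these numbers is attained by $d_{fG}=1$. Then $\|v\|_\infty\le1$, and
\[
1=d_{fG}=\gamma_G\dot\Pi_f+(1-\gamma_G)\dot R_{fG}.
\]
Since $\gamma_G>0$ and $\dot\Pi_f\le1/4$, we must have $\dot R_{fG}>1$. Write $x=Q_{f|G}$ and $\eps=\eps_{fG}$. By \eqref{eq:bounds}, $\eps>1$ and $x>3/5$.

Every rival $h$ in $G$ has $Q_{h|G}\le1-x$. By \eqref{eq:bounds} and Lemma \ref{lem:markup},
\[
|d_{hG}|\le\delta:=\max\big\{\tfrac14,\tfrac53(1-x)\big\}<1,\qquad
Y_{hG}\le\frac{4/3}{1-Q_{h|G}}<4 .
\]
Step 2 now implies that $v_i\ge-\delta$ for firm $f$'s products in $G$. By \eqref{eq:half}, it also implies that $v_i\le(1+\delta)/2$ for rival products in $G$. Substituting into \eqref{eq:dR} and using $1<\eps\le4/3$ gives
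\[
\dot R_{fG}\le x\Big[(\eps-1)\delta+\eps\,\frac{1+\delta}{2}\Big]\le x\Big(\frac23+\delta\Big).
\]
If $\delta=1/4$, the right side is at most $11/12$. Otherwise, it equals $x(7-5x)/3\le49/60$. Both cases contradict $\dot R_{fG}>1$, so $\mathrm{Id}-D\zeta$ is nonsingular.

\medskip\noindent\emph{Step 4: The sign.} Keep the shares fixed, and replace each scale by $(1-t)\sigma_n+t$ for $t\in[0,1]$. For each $t$, define markups by Lemma \ref{lem:markup} and utilities by (D3), and let $a_j=I_j+m_j$. This gives a continuous family of two-level models, each with an equilibrium at the given shares. By Step 3, the determinant never vanishes along this path. At $t=1$, we have $\zeta_j=1+\Pi_f$, so \eqref{eq:bounds} shows that $D\zeta$ has absolute row sums of at most $1/4$. The determinant is positive there, and hence also at $t=0$.
\end{proof}

\section{Multiple Equilibria}\label{app:multi}

\begin{proof}
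\emph{(Theorem \ref{th:multi})} The root has three children: the outside option, product 5, and a group $G$ with $\sigma_G=1/2$. The group contains subgroups $A=\{1,2\}$ and $B=\{3,4\}$, with $\sigma_A=\sigma_B=1/200$. Firm 1 owns $\{1,3,5\}$, and firm 2 owns $\{2,4\}$. Write $\gamma=1/100$, $g=1-\gamma$, and $h(x)=\gamma x/(1-gx)$.

\medskip\noindent\emph{Step 1: The equilibrium equations.} Let $x=s_{1|A}$, $y=s_{3|B}$, $S=s_{A|G}$, and $I=I_G=\log(s_G/s_0)$, where $s_G=s_{G|\rt}$. In the group, the quantities in \eqref{eq:Y} are
\[
\rho_1=Sh(x)+(1-S)h(y),\qquad\rho_2=Sh(1-x)+(1-S)h(1-y),\qquad\phi_f=\frac{\rho_f}{2-\rho_f}.
\]
At the root, they are
\[
Y_1=\frac1{s_0+s_G(1-\phi_1)},\qquad Y_2=\frac1{1-s_G\phi_2}.
\]
For a product $j\le4$ with owner $f$ and subgroup $k$, define
\[
u_j=\frac{\gamma}{(2-\rho_f)(1-gs_{j|k})},\qquad L_j=\frac12\log s_{k|G}+\frac\gamma2\log s_{j|k}.
\]
By Lemma \ref{lem:markup}, (D3), and Theorem \ref{th:exist}, a strictly positive share vector arises in equilibrium if and only if
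\begin{equation}\label{eq:system}
a_j=Y_fu_j+L_j+I\quad(j\le4),\qquad a_5=Y_1+\log(s_5/s_0).
\end{equation}

\medskip\noindent\emph{Step 2: A curve on which $u_1$ and $u_3$ are constant.} Let $t=gx$, $\bar u_1=198\gamma/347$, and $\bar u_3=\bar u_1/(2\gamma)$. The equations $u_1=\bar u_1$ and $u_3=\bar u_3$ are equivalent to
\[
1-gy=2\gamma(1-t),\qquad\rho_1=2-\frac{347}{198(1-t)}.
\]
The first gives
\[
h(y)=\frac{1-2\gamma(1-t)}{2g(1-t)},\qquad h(y)-h(x)=\frac{1-2\gamma}{2g(1-t)}>0 .
\]
Since $S=(h(y)-\rho_1)/(h(y)-h(x))$, the curve is
\[
x=\frac{100t}{99},\qquad1-y=\frac{1-2t}{99},\qquad S=\frac12+\frac{199}{49}\,t .
\]
All three shares lie in $(0,1)$ for $0<t<49/398$.

Define $\Phi=2(u_2+L_2-u_4-L_4)$. Along the curve,
\[
\Phi(t)=\log\frac{S}{1-S}+\gamma\log\frac{1-x}{1-y}+\frac{2}{2-\rho_2}\Big[\frac{\gamma}{\gamma+t}-\frac{\gamma}{1-\gamma(1-2t)}\Big],
\]
which is continuous on $[0,49/398)$. We evaluate it in three places.
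\begin{itemize}
\item At $t=0$, we have $S=1/2$ and $\rho_2\ge1/2$. Hence $\Phi(0)\ge\frac43\cdot\frac{98}{99}>\frac54$.
\item At $t_2=1/25$, we have $S<2/3$, $(1-x)/(1-y)<108<e^5$, and $\rho_2\le1$. Hence $\Phi(t_2)<\log2+0.05+0.4<\frac54$.
\item As $t\uparrow49/398$, we have $S\to1$ while the other terms stay bounded. Hence $\Phi\to\infty$.
\end{itemize}
We can therefore fix $0<t_1<t_2<t_3<49/398$ such that $\Phi-5/4$ is positive at $t_1$ and $t_3$ and negative at $t_2$.

\medskip\noindent\emph{Step 3: Coordinates near the curve.} For $\eta>0$, set
\[
a_1=\bar u_1/\eta,\qquad a_2=5/8,\qquad a_3=\bar u_3/\eta,\qquad a_4=0,\qquad a_5=1/\eta .
\]
We describe shares by $t$ and the four numbers
\[
b_5=\eta Y_1,\qquad b_1=b_5u_1,\qquad b_3=b_5u_3,\qquad b_4=u_4+L_4+I .
\]
The shares are recovered from these numbers in the following order:
\begin{gather*}
x=\frac tg,\qquad1-gy=\frac{b_1}{b_3}(1-t),\qquad\rho_1=2-\frac{\gamma b_5}{b_1(1-t)},\qquad S=\frac{h(y)-\rho_1}{h(y)-h(x)},\\
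I=b_4-u_4-L_4,\qquad s_0=\frac{\eta}{b_5\,[1+e^I(1-\phi_1)]},\qquad s_G=e^Is_0,\qquad s_5=1-s_0-s_G .
\end{gather*}
Consider the box in which $t\in[t_1,t_3]$ and each of $b_5,b_1,b_3,b_4$ is within $\theta$ of $1,\bar u_1,\bar u_3,0$, respectively. The values of $x$, $y$, $S$, $I$, and $\Phi$ on this box do not depend on $\eta$. By continuity, we can fix $\theta>0$ so small that $x,y,S\in(0,1)$ throughout the box, and that $\Phi-5/4$ keeps the signs from Step 2 on the slices $t=t_1,t_2,t_3$. Uniformly on the box, $I$, $u_j$, and $L_j$ are then bounded, while $s_0$ and $s_G$ are of exact order $\eta$. For small $\eta$, every point of the box thus defines a strictly positive share vector, and $Y_2-1=O(\eta)$.

\medskip\noindent\emph{Step 4: Two solutions.} In these coordinates, \eqref{eq:system} is equivalent to
\begin{align*}
b_5-1+\eta\log(s_5/s_0)&=0, & b_1-\bar u_1+\eta(L_1+I)&=0,\\
b_4+(Y_2-1)u_4&=0, & b_3-\bar u_3+\eta(L_3+I)&=0,\\
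\Phi-\tfrac54+2(Y_2-1)(u_2-u_4)&=0. &&
\end{align*}
The last term on the left of each equation tends to zero uniformly as $\eta\to0$. Split the box at $t=t_2$, and fix $\eta$ small. On either part, each of the five left sides takes strictly opposite signs on the two faces of its own coordinate, namely $b_5,b_1,b_4,b_3$, or $t$.

The Poincar\'e--Miranda theorem \citep{kulpa} states that a continuous map from a box in $\mathbb R^d$ to $\mathbb R^d$ has a zero if each component has opposite signs on its own pair of faces. The system therefore has one solution with $t<t_2$ and another with $t>t_2$. These are equilibria with different shares, and hence different prices. The sign conditions are strict, so they continue to hold for all $a$ sufficiently close to the chosen vector.
\end{proof}

\end{appendices}

\newpage
\end{document}
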